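\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\mathrm{wt}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\title{A max-flow min-cut theorem for the causal Markov condition\\ with submodular information measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Steudel, Janzing and Sch\"olkopf proved that, for every submodular information measure, a functional model implies the causal Markov condition, and that the latter makes $d$-separated sets independent. We determine the optimal quantitative form of these results. Suppose that for each node of a directed acyclic graph we have upper bounds on its information, on its information given its parents, and on its violation of the Markov condition. Then the largest possible conditional mutual information of three sets of nodes, $d$-separated or not, equals the weight of a minimum cut in an explicit network. For integer bounds it is attained by the Shannon entropy of parities of fair bits.

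For $d$-separated sets we evaluate the cut in closed form. This replaces Kenig's bound, the sum of all violations, by the exact value for every graph, every triple and every vector of violations. We also find the optimal error in the decomposition of the joint information, the optimal bound for approximate functional models, and a converse to the functional model theorem.
\end{abstract}

\section{Introduction}

A causal hypothesis in the form of a directed acyclic graph (DAG) can be tested without interventions because it predicts independences. The basic prediction is the causal Markov condition (CMC) \cite{spirtes,pearl},
\begin{equation}\label{cmc}
I(x_j:nd_j\,|\,pa_j)=0\quad\text{for all }j,
\end{equation}
where $pa_j$ and $nd_j$ collect the parents and the non-descendants of the observation $x_j$. Janzing and Sch\"olkopf \cite{js} carried it over from random variables to strings. Steudel, Janzing and Sch\"olkopf \cite{sjs} then showed that the theory needs only a monotone submodular measure of information $R$. By their Theorem~1, condition (\ref{cmc}) is equivalent to the decomposition of $R$ into the terms $R(x_j|pa_j)$, and also to the independence of all $d$-separated sets. By their Theorem~2 it holds in every functional model, that is, whenever each node is determined by its parents and an independent noise term.

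These theorems concern exact zeros, whereas applications supply small positive numbers. Even the copying mechanisms studied in \cite{sjs} are functional models only up to an error. One therefore needs to know how much dependence a graph permits once its local conditions are relaxed.

The best general answer known to us is due to Kenig \cite{kenig21,kenig23}, following work with Suciu \cite{ks}. She fixes a topological order and proves, for all monotone submodular measures and all $A,B$ that are $d$-separated by $C$, that
\begin{equation}\label{kenig}
I(A:B|C)\le\sum_{j} I(x_j:x_1,\dots,x_{j-1}\,|\,pa_j).
\end{equation}
She also gives a family of examples with equality. This does not determine the worst case for a given graph and triple, and it says nothing about sets that are not $d$-separated. For such sets, Finkelstein et al.\ \cite{fink} bound Shannon mutual information by the entropy of a bottleneck, assuming the exact CMC. In principle all bounds of this kind that follow from submodularity can be found by linear programming \cite{chaves}, but the program has exponential size.

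We solve the problem for arbitrary graphs and triples. Section~\ref{secInfo} introduces three local bounds per node. In Section~\ref{secFlow} we state the main theorem: the largest value of $I(A:B|C)$ compatible with these bounds is a minimum cut in a network of linear order. Section~\ref{secMarkov} derives from it the optimal version of Theorem~1 of \cite{sjs} and of (\ref{kenig}). Section~\ref{secFunc} does the same for their Theorem~2 and adds a converse. Section~\ref{secEx} discusses two information measures on strings.

Several ingredients come from elsewhere. Our network uses the two copies of a DAG by which Sullivant, Talaska and Draisma \cite{trek} compute ranks of Gaussian covariance matrices, together with the rules of Shachter's Bayes-ball \cite{shachter}. The main theorem can be read as an information-theoretic counterpart of their trek separation theorem. The extremal examples are multicast network codes \cite{acly}, built by the two-receiver case of the algorithm of Jaggi et al.\ \cite{jaggi}. The upper bound adapts the familiar argument that public discussion cannot increase conditional mutual information \cite{maurer}.

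\section{Information measures and local budgets}\label{secInfo}

In \cite{sjs} the observations $x_1,\dots,x_k$ are elements of a lattice. Only their joins will occur, so we may work on the subsets of $V=\{1,\dots,k\}$. We identify a set of nodes with the join of its observations and denote joins by commas.

\begin{Def}[information measure]
An \emph{information measure} is a function $R:2^V\to\mathbb{R}_+$ that vanishes on $\emptyset$, is monotone, and satisfies $R(s)+R(t)\ge R(s\cup t)+R(s\cap t)$. We put
\[
R(s|t):=R(s,t)-R(t),\qquad I(s:t|u):=R(s|u)-R(s|t,u).
\]
\end{Def}
We use the standard consequences \cite[Section 2]{sjs}: $I$ is symmetric, non-negative and obeys the chain rule, and $R(s|t)$ is non-negative and decreases as $t$ grows.

Let $G$ be a DAG on $V$, and let $pa_j$ be the set of parents of $j$. We also fix a partial order $\prec$ on $V$ with $i\prec j$ for every arrow $i\to j$, and set
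\[
nd_j:=\{i:\ j\not\preceq i\}\supseteq pa_j .
\]
The main case is the ancestor relation, for which (\ref{cmc}) is the CMC of \cite{sjs}. A linear order gives the terms in (\ref{kenig}), and a third choice will give functional models. A \emph{listing} of $V$ is a linear order that extends $\prec$. Every node listed before $j$ belongs to $nd_j$.

\begin{Def}[budget]
A \emph{budget} consists of numbers $c_j,r_j,\eps_j\in[0,\infty]$ for $j\in V$. An information measure is \emph{admissible} if for all $j$
\[
R(x_j)\le c_j,\qquad R(x_j|pa_j)\le r_j,\qquad I(x_j:nd_j|pa_j)\le\eps_j .
\]
\end{Def}
We write $\eps(S)=\sum_{j\in S}\eps_j$, and similarly for other vectors. Throughout, $A$ and $B$ are non-empty sets of nodes and $C$ is disjoint from both. The sets $A$ and $B$ may overlap. The following lemma records how dependence accumulates along a listing.

\begin{Lem}[accumulation of dependence]\label{lemAcc}
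Let $U,W\subseteq V\setminus C$ and fix a listing. Let $u_j$ and $w_j$ be the sets of nodes of $U\cup C$ and of $W\cup C$ listed before $j$, and put $a_j=I(x_j:w_j|u_j)$ and $b_j=I(x_j:u_j|w_j)$. Then $I(U:W|C)=\sum_j D_j$, where
\[
\begin{array}{ll}
D_j=0 &\text{if } j\notin U\cup W\cup C,\\
D_j=a_j &\text{if } j\in U\setminus W,\\
D_j=b_j &\text{if } j\in W\setminus U,\\
D_j=a_j+R(x_j|w_j)=b_j+R(x_j|u_j)\quad &\text{if } j\in U\cap W,\\
D_j\le\min\{a_j,b_j\} &\text{if } j\in C.
\end{array}
\]
Moreover $a_j\le R(x_j|u_j)\le R(x_j)$, and $a_j=0$ if $w_j\subseteq u_j$. If $pa_j\subseteq U\cup C$, then
\begin{equation}\label{local}
R(x_j|u_j)\le R(x_j|pa_j)\qquad\text{and}\qquad a_j\le I(x_j:nd_j|pa_j).
\end{equation}
The same holds with $(U,u_j,a_j)$ and $(W,w_j,b_j)$ exchanged.
\end{Lem}
Proof: For an initial segment $P$ of the listing consider
\[
R\big((U\cup C)\cap P\big)+R\big((W\cup C)\cap P\big)-R\big((U\cup W\cup C)\cap P\big)-R(C\cap P).
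\]
This is $0$ for $P=\emptyset$ and $I(U:W|C)$ for $P=V$. Let $D_j$ be its increment when $j$ is added. The first four formulas follow from the definitions. For $j\in C$, with $z_j=u_j\cap C$,
\[
D_j=a_j+R(x_j|w_j)-R(x_j|z_j)=b_j+R(x_j|u_j)-R(x_j|z_j),
\]
and $z_j$ is contained in both $u_j$ and $w_j$. The remaining claims follow from $a_j=R(x_j|u_j)-R(x_j|u_j,w_j)$. For (\ref{local}) use $pa_j\subseteq u_j$ and $u_j\cup w_j\subseteq nd_j$. $\Box$

\section{The causal Markov condition as a flow problem}\label{secFlow}

We first enlarge $G$ so that each entry of the budget becomes the capacity of a node. The DAG $G^+$ has four nodes $x_j,y_j,e_j,s_j$ for every $j\in V$ and one further node $h$. Its arrows are
\[
x_i\to x_j\ \ (i\in pa_j),\qquad x_i\to e_j\ \ (i\prec j),\qquad h\to e_j,\qquad e_j\to y_j,\qquad s_j\to y_j,\qquad y_j\to x_j,
\]
and its weights are
\[
\wt(x_j)=c_j,\qquad \wt(y_j)=r_j,\qquad \wt(e_j)=\eps_j,\qquad \wt(s_j)=\wt(h)=\infty .
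\]
The roots are $h$ and the $s_j$. One may think of $y_j$ as what $x_j$ contains beyond its parents. It is made of fresh noise $s_j$ and of a leak $e_j$, which draws on earlier nodes and on a hidden common cause $h$.

\begin{Def}[network and cut value]
The \emph{network} has two vertices $v^\up,v^\dn$, both of weight $\wt(v)$, for each node $v$ of $G^+$. Its arcs are
\begin{enumerate}
\item[(1)] $v^\up\to p^\up$ and $p^\dn\to v^\dn$ for every arrow $p\to v$ of $G^+$, unless $p=x_i$ with $i\in C$;
\item[(2)] $v^\up\to v^\dn$ for every root $v$;
\item[(3)] $x_j^\dn\to x_j^\up$ for every $j\in C$.
\end{enumerate}
A \emph{cut} is a set of vertices that meets every directed path from $A^\up=\{x_j^\up:j\in A\}$ to $B^\dn=\{x_j^\dn:j\in B\}$, endpoints included. We denote the least weight of a cut by $\Phi$.
\end{Def}

\begin{Theorem}[max-flow min-cut for conditional mutual information]\label{thmMain}
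For every $G$ and $\prec$, every budget and all $A,B,C$ the following holds.
\begin{enumerate}
\item[(a)] Every admissible information measure satisfies $I(A:B|C)\le\Phi$.
\item[(b)] If $\Phi$ is finite, some admissible information measure has $I(A:B|C)=\Phi$. If in addition all finite entries of the budget are integers, it can be taken to be the Shannon entropy of tuples of parities of independent fair bits. If $\Phi=\infty$, then $I(A:B|C)$ is unbounded.
\item[(c)] Let $R$ be any real function with $R(\emptyset)=0$ that obeys the budget and satisfies $I(s:t|u)\ge-\gamma$ for all $s,t,u$. Then $I(A:B|C)\le\Phi+(3k+2)\gamma$.
\end{enumerate}
\end{Theorem}
Parts (a) and (c) are proved in Appendix~\ref{apUpper} and part (b) in Appendix~\ref{apLower}. The network has $8k+2$ vertices, so $\Phi$ is computable in polynomial time.\\

\noindent\textbf{Example: (a bottleneck can count twice)} Let $G$ have the arrows $1\to3\leftarrow2$, $1\to4\leftarrow3$ and $2\to5\leftarrow3$. Take $\eps=0$, $c_3=1$ and all other entries infinite. For $A=\{4\}$, $B=\{5\}$ and $C=\emptyset$, a cut of finite weight contains both $x_3^\up$ and $x_3^\dn$, and $\Phi=2$. This value is attained by fair bits $x_1,x_2$ with $x_3=x_1\oplus x_2$, $x_4=(x_1,x_3)$ and $x_5=(x_2,x_3)$.\\

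The bottleneck inequality of \cite{fink} states that $I(A:B|C,D)\le H(D)$ under the exact CMC, whenever $C$ $d$-separates $A$ from $B$ after the deletion of $D$. For a single node $D$ this is part (a), with the cut formed by $D^\dn$ and the copies of the $e_j$. For larger $D$ it involves a joint entropy, which is not part of a budget. In terms of the three local quantities, however, our list of inequalities is complete. To a cut that contains no copy of a root we associate the vector in $\{0,1,2\}^{3k}$ that counts its copies of $x_j$, $y_j$ and $e_j$.

\begin{Cor}[all local bounds]
Let $\alpha_j,\beta_j,\kappa_j\ge0$. The inequality
\[
I(A:B|C)\le\sum_j\big(\alpha_jR(x_j)+\beta_jR(x_j|pa_j)+\kappa_jI(x_j:nd_j|pa_j)\big)
\]
holds for all information measures if and only if it holds for Shannon entropy, and this is the case if and only if $(\alpha,\beta,\kappa)$ dominates a convex combination of cut vectors.
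\end{Cor}
Proof: Sufficiency is part (a), with the actual values of $R$ as the budget. The vectors that dominate such a combination form a rational polyhedron that is closed upwards. If $(\alpha,\beta,\kappa)$ lies outside it, there is a non-negative integer budget whose scalar product with $(\alpha,\beta,\kappa)$ is less than $\Phi$. The entropy function of part (b) then violates the inequality. $\Box$\\

We close the section with a description of cuts that is used in the proofs below. A \emph{separation} of $(A,B)$ is a partition $(X,K,Y)$ of the vertices such that $K$ has finite weight, no arc leads from $X$ to $Y$, and $A^\up\cap Y=B^\dn\cap X=\emptyset$. Every cut $K$ of finite weight occurs in a separation: let $X$ consist of the vertices reached from $A^\up$ by paths that avoid $K$. We call a separation \emph{normal} if $h^\dn\in X$.

Reversing all arcs and exchanging $\up$ with $\dn$ maps the network to itself. If we also exchange $X$ with $Y$, a separation of $(A,B)$ becomes a separation of $(B,A)$ of the same weight. A separation that is not normal has $h^\dn\in Y$, and hence $h^\up\in Y$, so its mirror image is normal. It therefore suffices to study normal separations of $(A,B)$ and of $(B,A)$.

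Call a node $j$ \emph{left} if $x_j^\up\notin Y$ and \emph{right} if $x_j^\dn\notin X$. Let $U$ and $W$ be the sets of left and of right nodes outside $C$.

\begin{Lem}[normal separations]\label{lemSep}
In a normal separation of $(A,B)$:
\begin{enumerate}
\item[(i)] $A\subseteq U$, $B\subseteq W$, and every node of $C$ is left or right;
\item[(ii)] $x_j^\up\in X$ implies $pa_j\subseteq U\cup C$, and $x_j^\dn\in Y$ implies $pa_j\subseteq W\cup C$;
\item[(iii)] $y_j^\up\in X$ and $y_j^\dn\in Y$ do not both hold;
\item[(iv)] $e_j^\dn\notin Y$ for all $j$.
\end{enumerate}
\end{Lem}
Proof: Every directed path from $X$ to $Y$ meets $K$. For (i) use the definition of a separation and the arcs of type (3), and for (ii) the arcs of type (1). For (iii) use the path $y_j^\up\to s_j^\up\to s_j^\dn\to y_j^\dn$, whose inner vertices have infinite weight. For (iv) use the arc $h^\dn\to e_j^\dn$. $\Box$

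\section{Optimal equivalence of the Markov conditions}\label{secMarkov}

In this section only the violations $\eps_j$ are bounded, that is, $c_j=r_j=\infty$ and $\eps_j<\infty$.

Let $N$ consist of $A\cup B\cup C$ and their ancestors in $G$. The \emph{family} of $j\in N$ is $(\{j\}\cup pa_j)\setminus C$. Let $B^*$ be the smallest superset of $B$ that contains every family it meets, and let $B^+$ be the set of $j\in N$ whose family meets $B^*$. Thus $B^+$ consists of $B^*$ and its children in $C$. Define $A^*$ and $A^+$ in the same way. The moralization criterion \cite{ldll} says that $C$ $d$-separates $A$ from $B$ if and only if $A^*\cap B^*=\emptyset$. Finally, put
\[
P_A:=\{j\in N:\ i\preceq j\text{ for some }i\in A^*\},\qquad P_B:=\{j\in N:\ i\preceq j\text{ for some }i\in B^*\}.
\]

\begin{Theorem}[from the local to the global condition]\label{thmGlobal}
If $C$ $d$-separates $A$ from $B$, the maximum of $I(A:B|C)$ over all information measures with $I(x_j:nd_j|pa_j)\le\eps_j$ for all $j$ is
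\[
\min\{\eps(P_A),\,\eps(P_B)\}.
\]
\end{Theorem}
We need one more observation about cuts.

\begin{Lem}\label{lemSides}
Let $c_j=\infty$ for all $j$, with $r_j$ and $\eps_j$ arbitrary, and consider a normal separation of $(A,B)$ with $U\cap W=\emptyset$. Then every $j\in N$ has $x_j^\up\in X$ or $x_j^\dn\in Y$. Moreover $B^*\subseteq W$, and $x_i^\up\in Y$ for all $i\in B^*$.
\end{Lem}
Proof: No copy of any $x_j$ lies in $K$, so left means $x_j^\up\in X$ and right means $x_j^\dn\in Y$. By Lemma~\ref{lemSep}(i) and (ii), the set $U\cup W\cup C$ contains $N$, and each family lies in $U$ or in $W$. As these sets are disjoint, $W$ contains every family it meets. Hence $B^*\subseteq W$, and no node of $B^*$ is left. $\Box$\\

\noindent Proof of Theorem~\ref{thmGlobal}: Apply Lemma~\ref{lemAcc} with $W=B^*$ and $U=N\setminus(B^*\cup C)\supseteq A$. List first all nodes $j$ that have no $i\preceq j$ in $B^*$. A node $j\in N\setminus P_B$ then lies in $U\cup C$ and has $w_j\subseteq u_j$, so $D_j\le a_j=0$. For $j\in P_B$, the set $\{j\}\cup pa_j$ lies in $W\cup C$ or in $U\cup C$, so $D_j\le\eps_j$ by (\ref{local}). Therefore $I(A:B|C)\le I(U:W|C)\le\eps(P_B)$. By symmetry $\eps(P_A)$ is an upper bound too.

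By Theorem~\ref{thmMain}(b) and symmetry, it remains to show that every normal separation of $(A,B)$ has $\wt(K)\ge\eps(P_B)$. Only copies of the $e_j$ can lie in $K$. Hence Lemma~\ref{lemSep}(iii) gives $U\cap W=\emptyset$, and Lemma~\ref{lemSides} applies. Let $j\in P_B$. If $x_j^\dn\in Y$, the path
\begin{equation}\label{pathDown}
h^\dn\to e_j^\dn\to y_j^\dn\to x_j^\dn
\end{equation}
leads from $X$ to $Y$, so $e_j^\dn\in K$. Otherwise $x_j^\up\in X$ and $j\notin B^*$, so there is an $i\in B^*$ with $i\prec j$. Then the path
\begin{equation}\label{pathUp}
x_j^\up\to y_j^\up\to e_j^\up\to x_i^\up
\end{equation}
leads from $X$ to $Y$, so $e_j^\up\in K$. $\Box$\\

For $\eps=0$ we recover the implication from the local to the global condition in \cite{sjs}. If $\prec$ is linear, $P_A$ and $P_B$ are nested. The theorem then says that the sum in (\ref{kenig}) may be restricted to $P_A\cap P_B$, and that no remaining coefficient can be lowered. For instance, in the chain $1\to\dots\to k$ the optimal bound for $1<m<n\le k$ is
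\[
I(x_1:x_n|x_m)\le\eps_{m+1}+\dots+\eps_n .
\]
For the ancestor relation the optimum need not be linear in $\eps$. If $G$ consists of two disjoint chains, the optimal bound on the mutual information of their last nodes is the smaller of the two sums of violations.

We turn to the third condition in Theorem~1 of \cite{sjs}. The error in the decomposition of $R$ is
\begin{equation}\label{delta}
\Delta:=\sum_jR(x_j|pa_j)-R(V)=\sum_jI(x_j:x_{<j}|pa_j),
\end{equation}
where $x_{<j}$ denotes the nodes before $j$ in any listing. Listing $nd_j$ first and $j$ next shows that $I(x_j:nd_j|pa_j)\le\Delta$. For the other direction, call $j$ \emph{full} if every $i\prec j$ is a parent of $j$. Let $L$ be the largest value of $\eps(S)$ over the sets $S$ of full nodes that are chains for $\prec$.

\begin{Theorem}[from the local condition to the decomposition]\label{thmDecomp}
The maximum of $\Delta$ over all information measures with $I(x_j:nd_j|pa_j)\le\eps_j$ for all $j$ is $\eps(V)-L$. It is attained by Shannon entropy.
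\end{Theorem}
Proof: Let $j_1\prec\dots\prec j_m$ be full. List first $\{i:i\preceq j_1\}$, then the rest of $\{i:i\preceq j_2\}$, and so on. Each $j_t$ is preceded only by its parents, so its term in (\ref{delta}) vanishes. The term of any other node $j$ is at most $\eps_j$. This gives the upper bound.

For the lower bound we construct sets $E_j$ in a measure space and put $R(S)=\mu(\bigcup_{j\in S}E_j)$. This is a Shannon entropy: attach to each cell of the Venn diagram an independent variable whose entropy is the measure of the cell.

For full $j$, let $\ell_j$ be the largest weight of a chain of full nodes with top element $j$, and put the interval $(\ell_j-\eps_j,\ell_j]$, with Lebesgue measure, into $E_j$. As in Mirsky's theorem \cite{mirsky}, these intervals lie in $(0,L]$ and are disjoint for comparable nodes. They therefore contribute at least $\sum_{j\text{ full}}\eps_j-L$ to $\Delta$. For each $j$ that is not full, choose $i\prec j$ with $i\notin pa_j$, and put a new atom of mass $\eps_j$ into both $E_i$ and $E_j$. It contributes $\eps_j$ to $\Delta$. Since $j\notin nd_i$, it contributes nothing to $I(x_i:nd_i|pa_i)$. Hence the violation at every node $j$ comes only from its own interval or atom and is at most $\eps_j$. $\Box$\\

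Ancestral subsets of $V$ are treated by applying the theorem to the induced subgraph.

\section{Approximate functional models}\label{secFunc}

A functional model in the sense of \cite{sjs} consists of further observations $n_1,\dots,n_k$ with $R(x_j|pa_j,n_j)=0$ and $I(n_j:n_{-j})=0$, where $n_{-j}$ is the join of the $n_i$ with $i\ne j$. We relax both requirements to
\begin{equation}\label{approx}
R(x_j|pa_j,n_j)\le\delta_j,\qquad I(n_j:n_{-j})\le\eta_j,
\end{equation}
with finite $\delta_j,\eta_j\ge0$.

\begin{Theorem}[from a functional model to the global condition]\label{thmFunc}
If $C$ $d$-separates $A$ from $B$, the maximum of $I(A:B|C)$ over all information measures on $x_1,\dots,x_k,n_1,\dots,n_k$ that satisfy (\ref{approx}) is
\[
\delta(N)+\min\{\eta(A^+),\,\eta(B^+)\}.
\]
\end{Theorem}
Proof: Let $G'$ arise from $G$ by giving each $j$ a new parent $j'$, with $x_{j'}=n_j$. Order its nodes so that the new nodes are pairwise incomparable and precede all of $V$, while $V$ carries the ancestor relation. Then (\ref{approx}) is the budget with $r_j=\delta_j$, $\eps_{j'}=\eta_j$ and all other entries infinite. In $G'$ the sets $N$ and $B^*$ become
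\[
\tilde N=N\cup\{j':j\in N\},\qquad \tilde B^*=B^*\cup\{j':j\in B^+\}.
\]

For the upper bound apply Lemma~\ref{lemAcc} with $W=\tilde B^*$ and $U=\tilde N\setminus(W\cup C)$. List first the new nodes outside $W$, which have $D_{j'}=0$. List next those in $W$, which have $D_{j'}\le\eta_j$. For $j\in N$, the node $j$ and its parents in $G'$ all lie in $W\cup C$ or all lie in $U\cup C$, so $D_j\le\delta_j$ by (\ref{local}). Thus $I(A:B|C)\le\delta(N)+\eta(B^+)$, and the same holds with $A^+$.

Now take a normal separation of $(A,B)$ in the network of $G'$. No $j'$ is both left and right, by Lemma~\ref{lemSep}(iii). By (ii), no $j$ is both left and right either. So Lemma~\ref{lemSides} applies. For $j\in B^+$ we have $j'\in W$, and the path (\ref{pathDown}) for $j'$ forces $e_{j'}^\dn\in K$. Next let $j\in N$. If $x_j^\dn\in Y$, then (\ref{pathDown}) forces $y_j^\dn\in K$. Otherwise $x_j^\up\in X$, and (\ref{pathUp}), with $i$ a new node in $\tilde B^*$, forces $y_j^\up\in K$. Hence $\wt(K)\ge\delta(N)+\eta(B^+)$. Symmetry and Theorem~\ref{thmMain}(b) finish the proof. $\Box$\\

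For sets that are not $d$-separated, or with additional bounds on $R(x_j)$ and $R(n_j)$, the optimum is given by Theorem~\ref{thmMain} applied to $G'$.

It is classical that a discrete distribution satisfying the CMC has a functional model \cite{ds}. The next theorem extends this to all information measures and shows that the least total error of a functional model is $\Delta$.

\begin{Theorem}[converse]\label{thmConverse}
Let $R$ be an information measure on $x_1,\dots,x_k$. Over all its extensions to information measures on $x_1,\dots,x_k,n_1,\dots,n_k$, the minimum of
\begin{equation}\label{total}
\Big(\sum_jR(n_j)-R(n_1,\dots,n_k)\Big)+\sum_jR(x_j|pa_j,n_j)
\end{equation}
equals $\Delta$, and it is attained with jointly independent $n_j$. In particular, the CMC holds if and only if some extension of $R$ has a functional model.
\end{Theorem}
Proof: Number the nodes according to a listing and put
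\[
\Psi_t=\sum_{j\le t}R(x_j|pa_j)+\sum_{j>t}R(n_j)-R(x_{\le t},n_{>t}).
\]
Then $\Psi_0$ is the bracket in (\ref{total}) and $\Psi_k=\Delta$. With $z=(x_{<t},n_{>t})$, which contains $pa_t$,
\begin{eqnarray*}
\Psi_t-\Psi_{t-1}&=&R(x_t|pa_t)-R(n_t)+R(n_t,z)-R(x_t,z)\\
&\le&R(x_t|pa_t)-R(n_t)+R(n_t|x_t,pa_t)\\
&=&R(n_t|pa_t)-R(n_t)+R(x_t|pa_t,n_t)\ \le\ R(x_t|pa_t,n_t).
\end{eqnarray*}
So (\ref{total}) is at least $\Delta$.

For equality we use principal extensions \cite{lovasz,mc}: if $x$ is an observation and $\tau\ge0$, then $R(S,n):=\min\{R(S)+\tau,R(S,x)\}$ extends an information measure to a new observation $n$. Adjoin $n_1,\dots,n_k$ successively in this way, with $x=x_j$ and $\tau=\tau_j:=R(x_j|x_{<j})$. Then $R(n_i|x_i)=0$ for all $i$, and so $R(x_j|n_{<j})\ge R(x_j|x_{<j},n_{<j})=\tau_j$. Hence $R(n_j|n_{<j})=R(n_j)=\tau_j$, and the bracket in (\ref{total}) vanishes. Finally $R(x_j|pa_j,n_j)=R(x_j|pa_j)-\tau_j$, and these numbers add up to $\Delta$. The last claim follows because the CMC is equivalent to $\Delta=0$. $\Box$

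\section{Examples of information measures on strings}\label{secEx}

\subsection{Kolmogorov complexity}

For a fixed number of strings of total length $n$, the Kolmogorov complexities of their subtuples satisfy $I(s:t|u)\ge-\gamma$ with $\gamma=O(\log n)$ \cite{hammer}. By Theorem~\ref{thmMain}(c), the cut bound therefore holds for algorithmic mutual information up to a logarithmic term. So do the upper bounds of Theorems~\ref{thmGlobal} and~\ref{thmFunc}, since they are values of $\Phi$.

\subsection{Substring counts}

In \cite{sjs} a mechanism counts as simple if it assembles its output from a few substrings of its inputs, and information is measured by the Lempel-Ziv phrase count. This count is far from monotone in the worst case: deleting a prefix can increase it by a factor of order $\log n$ \cite{sf}. Our theorems do apply to a related measure. Fix $\ell\ge1$ and let $R_\ell(S)$ be the number of distinct words of length $\ell$ that occur in some string of $S$, divided by $\ell$. This is an exact information measure, for the same reason as the vocabulary size in \cite{sjs}. For a single string, its maximum over $\ell$ is the substring complexity, which approximates the phrase count within a logarithmic factor \cite{knp}.

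Suppose that $x_j$ is a concatenation of $m_j\ge1$ substrings of its parents and of $n_j$. Only a word that crosses one of the $m_j-1$ junctions can be new, so $R_\ell(x_j|pa_j,n_j)\le m_j-1$. For all $d$-separated sets, and with $\eta_j=I(n_j:n_{-j})$, Theorem~\ref{thmFunc} gives
\[
I(A:B|C)\le\sum_{j\in N}(m_j-1)+\min\{\eta(A^+),\eta(B^+)\}.
\]
This bound does not depend on the lengths of the strings except through $\eta$.

\section{Conclusions}

We have determined how much conditional dependence a DAG permits under local bounds on information and on violations of the Markov condition. The answer is a minimum cut, and for integer budgets it is the same for Shannon entropy as for arbitrary submodular measures. The theorems of \cite{sjs} on the Markov conditions and on functional models are the cases in which all errors vanish.

For budgets that are not integers, our extremal measure in Theorem~\ref{thmMain} is a limit of rescaled entropies. For Shannon entropy itself, rounding the budget down shows only that the bound is tight within $6k$ bits. Moreover, we bound one conditional mutual information at a time. We have not decided whether every information measure lies, on all sets at once, within $O(\Delta)$ of one that satisfies the CMC exactly, with a constant independent of the graph.

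\appendix

\section{Proof of Theorem \ref{thmMain}(a) and (c)}\label{apUpper}

We may assume $\Phi<\infty$. Since $I(A:B|C)$ is symmetric in $A$ and $B$, we may also assume that there is a normal separation $(X,K,Y)$ of $(A,B)$ with $\wt(K)=\Phi$. Let $U,W$ be as in Lemma~\ref{lemSep}. The set
\[
F:=\{j:\ i\in U\cup C\text{ for all }i\preceq j\}
\]
is closed downwards, so there is a listing that begins with $F$. We apply Lemma~\ref{lemAcc} to this listing. Put
\[
\lambda_j=\wt\big(K\cap\{x_j^\up,y_j^\up,e_j^\up\}\big),\qquad \rho_j=\wt\big(K\cap\{x_j^\dn,y_j^\dn,e_j^\dn\}\big).
\]

\noindent\emph{Claim L.} If $j$ is left, then either $R(x_j|u_j)\le\lambda_j$, or $y_j^\up\in X$ and $a_j\le\lambda_j$.

Follow the path $x_j^\up\to y_j^\up\to e_j^\up$. It starts outside $Y$, so it either stays in $X$ or has a first vertex outside $X$, which lies in $K$. If $x_j^\up\in K$, then $R(x_j|u_j)\le c_j\le\lambda_j$. In the other cases $x_j^\up\in X$, so $pa_j\subseteq U\cup C$ and (\ref{local}) is available. If $y_j^\up\in K$, then $R(x_j|u_j)\le r_j\le\lambda_j$. If $y_j^\up\in X$ and $e_j^\up\in K$, then $a_j\le\eps_j\le\lambda_j$. Finally let all three vertices lie in $X$. The arcs $e_j^\up\to x_i^\up$ show that every $i\prec j$ outside $C$ is left. Hence $j\in F$, all nodes listed before $j$ belong to $u_j$, and $a_j=0$.\\

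\noindent\emph{Claim R.} If $j$ is right, then either $R(x_j|w_j)\le\rho_j$, or $y_j^\dn\in Y$ and $b_j\le\rho_j$.

Follow the path $e_j^\dn\to y_j^\dn\to x_j^\dn$ backwards. The first three cases are the mirror images of those above. The fourth does not occur, by Lemma~\ref{lemSep}(iv).\\

In either alternative of the claims, a left node has $a_j\le\lambda_j$ and a right node has $b_j\le\rho_j$. Since every node of $C$ is left or right, Lemma~\ref{lemAcc} gives $D_j\le\lambda_j+\rho_j$ for all $j\notin U\cap W$. For $j\in U\cap W$, Lemma~\ref{lemSep}(iii) shows that the first alternative holds in at least one of the claims. Then one of the two formulas
\[
D_j=b_j+R(x_j|u_j)=a_j+R(x_j|w_j)
\]
again gives $D_j\le\lambda_j+\rho_j$. As $A\subseteq U$ and $B\subseteq W$, we obtain
\[
I(A:B|C)\le I(U:W|C)\le\sum_j(\lambda_j+\rho_j)=\Phi .
\]

For (c), the hypothesis gives $R(s|u)\ge-\gamma$, and $R(s|t)\le R(s|u)+\gamma$ for $u\subseteq t$. The identities in Lemma~\ref{lemAcc} and its proof remain valid. The bounds on $R(x_j|u_j)$ and $R(x_j|w_j)$ lose at most $\gamma$, and those on $a_j$ and $b_j$ lose at most $2\gamma$. The estimate for $j\in C$ loses one further $\gamma$. Thus $D_j\le\lambda_j+\rho_j+3\gamma$ in all cases. Two applications of the chain rule give $I(A:B|C)\le I(U:W|C)+2\gamma$. $\Box$

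\section{Proof of Theorem \ref{thmMain}(b)}\label{apLower}

Replace all infinite weights by a positive integer $M$. If $\Phi<\infty$ and $M\ge\Phi$, the cut value is unchanged. If $\Phi=\infty$, the new cut value is at least $M$. So it suffices to attain $\Phi$ when all weights are finite. We first assume that they are integers.\\

\noindent\emph{Step 1: two systems of paths.} By the max-flow min-cut theorem for vertex capacities, there are $\Phi$ simple directed paths from $A^\up$ to $B^\dn$, repetitions allowed, such that each vertex lies on at most as many paths as its weight.

Give every node $v$ of $G^+$ a supply of $\wt(v)$ \emph{slots}. Assign distinct slots of $v$ to the paths through $v^\up$, and separately assign distinct slots of $v$ to the paths through $v^\dn$. If $v$ is a root, then $v^\up\to v^\dn$ is the only arc leaving $v^\up$ and the only arc entering $v^\dn$. If $v=x_j$ with $j\in C$, the same holds for $v^\dn\to v^\up$. In both cases the two copies lie on the same paths, and we use the same assignment for both.

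Each path climbs from $A$ to a root and then descends to $B$ or $C$. From $C$ it climbs again, and so on until it ends in $B$. It thus visits one root more than it visits nodes of $C$. If $m$ slots of roots are used in total, then exactly $m-\Phi$ slots of nodes in $C$ are used.

Read the climbing stretches backwards. They form a system $\mathcal P_1$ of $m$ disjoint paths of slots, which follow the arrows of $G^+$ and lead from the $m$ used root slots to slots in $A\cup C$. The descending stretches form a second such system $\mathcal P_2$, from the same root slots to slots in $B\cup C$.\\

\noindent\emph{Step 2: the code.} We assign a vector in $\mathbb{F}_2^m$ to each slot. Unused slots receive $0$, and the used root slots receive the standard basis. The remaining slots are treated in a topological order of $G^+$. We maintain the following invariant: in each system, the vectors at the most recently treated slots of the $m$ paths form a basis.

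A slot that lies in only one system copies the vector of its predecessor. Suppose a slot lies in both, with predecessors carrying $p$ in $\mathcal P_1$ and $q$ in $\mathcal P_2$. Let $Z_1$ and $Z_2$ be the hyperplanes spanned by the other $m-1$ current vectors of the two systems, so that $p\notin Z_1$ and $q\notin Z_2$. Assign $p$ if $p\notin Z_2$, and otherwise assign $q$ if $q\notin Z_1$. If neither applies, assign $p+q$. In each case the new vector lies outside $Z_1\cup Z_2$, which preserves the invariant.

Now draw $\omega$ uniformly from $\mathbb{F}_2^m$. Let each node of $G^+$ be the tuple of scalar products of $\omega$ with the vectors in its slots. The roots are independent, every other node is a function of its parents in $G^+$, and $H(v)\le\wt(v)$ for all $v$. By the invariant,
\[
H(A,C)=H(B,C)=H(A,B,C)=m,\qquad\text{while}\qquad H(C)\le m-\Phi .
\]
Hence $I(A:B|C)\ge\Phi$.\\

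\noindent\emph{Step 3: admissibility.} We have $H(x_j)\le c_j$ and $H(x_j|pa_j)\le H(y_j)\le r_j$. If $x_i$ is a descendant of $s_j$ in $G^+$, then $j\preceq i$. So $nd_j$ is a function of the other roots and is independent of $s_j$. Since $x_j$ is a function of $pa_j,s_j,e_j$, and $pa_j\subseteq nd_j$,
\[
I(x_j:nd_j|pa_j)\le I(s_j,e_j:nd_j|pa_j)\le I(s_j,e_j:nd_j)\le I(s_j:nd_j)+H(e_j)\le\eps_j .
\]
Thus the entropy function of $x_1,\dots,x_k$ is admissible, and part (a) gives $I(A:B|C)=\Phi$.\\

\noindent\emph{Step 4: real weights.} Apply the construction to the weights $\lfloor n\,\wt(v)\rfloor$ and divide the entropy by $n$. This gives admissible information measures $R_n$ with $I(A:B|C)\ge\Phi-(8k+2)/n$. They are bounded by $\sum_jc_j$, so a subsequence converges. Its limit is an admissible information measure that attains $\Phi$. $\Box$

\end{document}
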